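\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatornamewithlimits{Res}}

\title{Tautological integrals on Hilbert schemes of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

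\begin{document}

\begin{abstract}
We give an iterated residue formula with explicit numerators for tautological integrals on the Hilbert scheme of $k$ points on an arbitrary smooth projective threefold. It computes all such integrals until a second component of dimension at least $3k$ appears, and in particular throughout the range where the Hilbert scheme is irreducible. For Chern classes attached to rank four bundles it holds for every $k$, and gives a $k$-fold point formula in the presence of corank three singularities. The proof recovers the fundamental class from intersections inside the hypersurface $\tr A_3[A_1,A_2]=0$ in the space of triples of matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth complex projective threefold $X$ and a vector bundle $F$ on $X$ with Chern roots $\theta_1,\dots,\theta_r$. The Hilbert scheme $X^{[k]}$ of $k$ points carries the tautological bundle $F^{[k]}$, with fibre $H^0(F|_\xi)$ at $\xi$. The closure of the locus of reduced subschemes is the \emph{main component} $GX^{[k]}$. It has dimension $3k$ and is singular for $k\ge4$. The integrals of Chern polynomials of $F^{[k]}$ over $GX^{[k]}$ count multiple points and multisecant spaces, and they are known to be universal.

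\begin{theorem}[Rennemo \cite{R}]\label{rennemo}
The integral of a Chern polynomial of $F^{[k]}$ over $GX^{[k]}$ is a polynomial in the Chern numbers of $(X,F)$, depending only on $k$, $r$ and the integrand.
\end{theorem}

The problem is to find these polynomials. B\'erczi \cite{B1} gave a residue formula for the analogous integrals over the curvilinear locus, and states one for the main component in \cite{B2}. Both contain the multidegrees $Q_j$ of Borel orbit closures introduced in \cite{BS1}. No general expression for $Q_j$ is known, and the values $j\le6$ quoted in \cite{B1} reach seven points. We prove a formula for threefolds in which everything is explicit.

To state it, let $\psi(x)=1+a_1x+a_2x^2+\cdots$, and let $\psi(E)$ be the product of the values of $\psi$ at the Chern roots of a bundle $E$. When the $a_i$ are indeterminates, the coefficients of $\psi(E)$ span all Chern polynomials of $E$. Put $\varphi(z)=\prod_{j=1}^r\psi(z+\theta_j)$. For variables $t_1,t_2$ put $s=-t_1-t_2$, $p=t_1t_2$ and
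\[
\zeta(z)=\frac{(z+t_1)(z+t_2)(z+s)}{z},\qquad
\eta(z)=\frac{(z^2-t_1^2)(z^2-t_2^2)(z+2s)}{z}.
\]
For a polynomial $P(z_1,\dots,z_n)$ define
\[
\langle P\rangle_n=\frac1{n!\,(sp)^n}\res_{\mathbf z=\infty}
\frac{P(\mathbf z)\,d\mathbf z}{z_1\cdots z_n\prod_{i<j}\zeta(z_j-z_i)}.
\]
Here the residue is the coefficient of $(z_1\cdots z_n)^{-1}$ in the expansion for $t_1,t_2\ll z_1\ll\dots\ll z_n$. We need the polynomial
\[
\Delta_n=\frac1{n!}\sum_{\sigma\in S_n}\prod_{i<j}\zeta(z_{\sigma(i)}-z_{\sigma(j)})
\]
and the two residues
\begin{align*}
R_k&=\Big\langle \Delta_k\prod_{i=1}^k\varphi(z_i)\Big\rangle_k,\\
R'_k&=\Big\langle\sum_{\substack{I\subset\{1,\dots,2k\}\\|I|=k}}\ \prod_{i\in I}\varphi(z_i)\prod_{j\notin I}z_j\prod_{i\in I,\,j\notin I}\eta(z_j-z_i)\Big\rangle_{2k}.
\end{align*}
Collect them in the series
\[
\cR=sp\,\log\Big(1+\sum_{k\ge1}R_kq^k\Big),\qquad
\cR'=2sp\,\log\Big(1+\sum_{k\ge1}R'_kq^k\Big).
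\]

Finally, let $k_0$ be the least $k$ for which $\Hilb^k(\CC^3)$ has a component of dimension at least $3k$ other than the main one. The Hilbert scheme is irreducible for $k\le11$ by \cite{DJNT}, and has dimension greater than $3k$ for $k=78$ by \cite{Ia}. Thus $12\le k_0\le78$.

\begin{theorem}\label{main}
Let $k\ge1$ and assume one of the following:
\begin{enumerate}
\item[(i)] $k<k_0$, with $r$ and $\psi$ arbitrary;
\item[(ii)] $r=4$ and $\psi(x)=1+x$, with $k$ arbitrary.
\end{enumerate}
Then, modulo $q^{k+1}$, both $\cR$ and $\cR'$ are power series in $s$, $p$ and the Chern classes of $F$, and
\[
\sum_{m\ge0}q^m\int_{GX^{[m]}}\psi(F^{[m]})
=\exp\int_X\Big(\cR'\big|_{s=c_1,\ p=c_2+2c_1^2}+(c_3-2c_1c_2-4c_1^3)\,\cR_{sp}\Big).
\]
Here $c_i=c_i(T_X)$, and $\cR_{sp}$ is the coefficient of the monomial $sp$ in $\cR$. The same holds for a bundle $F$ on $X\times Y$, with $Y$ smooth and quasi-projective, if the integrals are read as push-forwards to $Y$.
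\end{theorem}

Call $F$ \emph{$k$-very ample} if $H^0(F)\to H^0(F|_\xi)$ is onto for every $\xi$ of length at most $k+1$.

\begin{corollary}\label{count}
Let $k\ge1$ and let $F$ be a $k$-very ample bundle of rank four on $X$. In a general linear system $\PP^k\subset\PP H^0(F)$, the number of sections with $k$ distinct zeros is the coefficient of $q^k$ on the right hand side of Theorem \ref{main}, for $\psi(x)=1+x$.
\end{corollary}

Some comments on the formula and its range:
\begin{itemize}
\item No hypothesis is made on $X$. If $c_1(X)=0$, then $\cR'$ is not needed: the right hand side equals $\exp\int_X\cR$ with $p-s^2=c_2$ and $sp=c_3$.
\item The first numerators are $\Delta_1=1$, $\Delta_2=(z_1-z_2)^2+p-s^2$ and
\[
\Delta_3=\prod_{i<j}\big((z_i-z_j)^2+p-s^2\big)-s^2p^2.
\]
\item Case (ii) is a multiple-point formula. The projection from the zero locus of a section of $F$ in $X\times Y$ to $Y$ has codimension one, and its singularities can have corank three. If $X\subset\PP^N$ is $k$-very ample and $Y$ is a Grassmannian, one obtains the class of $k$-secant linear spaces of codimension four.
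\item For every $k$ and $\psi$, the residues $R_k$ and $R'_k$ are integrals over classes which equal the main component plus a class supported on the other components (Theorem \ref{support}). Outside (i) and (ii) we do not prove that the second summand contributes zero. The general integral with $k\ge k_0$ remains open.
\end{itemize}

On surfaces the integrals are computed by the recursion of \cite{EGL}, and Lehn's conjecture \cite{Le} on Segre numbers was proved in \cite{V,MOP}. These arguments use the smoothness of the Hilbert scheme. Multiple-point formulas for all $k$ are due to Kleiman \cite{Kl} in corank one. In higher corank their general shape was found by Kazarian \cite{Ka} and established by Ohmoto \cite{O}. Small $k$ is treated in \cite{Ka,MR}, and the formula of \cite{BS2} again involves the $Q_j$. Residue formulas for virtual integrals on nested Hilbert schemes appear in \cite{BM}.

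We start from the description of $\Hilb^k(\CC^3)$ as the critical locus of $W=\tr A_3[A_1,A_2]$ on a smooth space of matrices, familiar from Donaldson--Thomas theory \cite{BBS}. There it gives a class of dimension zero. We use it in two ways to produce classes of dimension $3k$.
\begin{itemize}
\item The simultaneously triangular triples lie in $\{W=0\}$, and their codimension is half that of the main component. If the torus preserves $W$, their self-intersection is supported on the critical locus. This gives $R_k$, but only for torus weights with sum zero.
\item To see the canonical class, we pull subschemes back along the double cover $(x_1,x_2,x_3)\mapsto(x_1,x_2,x_3^2)$. The pull-backs are the commuting triples in a second smooth family inside $\{W=0\}$. Intersecting it with the triangular triples gives $R'_k$, for the weights $(t_1,t_2,2s)$.
\end{itemize}
These two planes of weights determine a symmetric series in three variables up to degree three, which is all that a threefold requires.

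Several ingredients come from earlier work. The localisation on the critical locus is an elementary instance of the cosection principle of Kiem and Li \cite{KL}. The polynomial $\Delta_k$ is a divided power in the cohomological Hall algebra of the three-loop quiver \cite{KS}; up to sign it is the multidegree of the variety of commuting pairs, as follows from the work of Garbali and Zinn-Justin \cite{GZ}. Nested non-commutative Hilbert schemes in two variables are used in \cite{Mi}. The reduction to $\CC^3$ in \S\ref{sec:taut} follows the sieve of Li \cite{Li} and Rennemo \cite{R}.

\section{Tautological integrals and equivariant integrals}\label{sec:taut}

Cohomology and Chow groups have rational coefficients. Expressions involving $\psi$ are read one monomial in the $a_i$ at a time.

Let a torus act on a quasi-projective scheme with complete fixed locus. By the localisation theorem \cite{EG}, an equivariant class $\alpha$ comes from the fixed locus once the nonzero characters are inverted. Its degree there is a rational function $\int\alpha$, which is preserved by proper push-forward between such schemes. We will also use that equivariant Chow groups vanish above the dimension of the scheme.

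Write $H_k=\Hilb^k(\CC^3)$, $GH_k$ for its main component, and $\rho\colon H_k\to\Sym^k\CC^3$ for the Hilbert--Chow morphism. Let a torus act on $\CC^3$ with nonzero tangent weights $w=(w_1,w_2,w_3)$. Then $H_k$ has complete fixed locus. The equivariant Chow group of $\Sym^k\CC^3$ is generated by the fundamental class, and
\begin{equation}\label{integral}
\rho_*\alpha=P\cdot[\Sym^k\CC^3]\quad\Longrightarrow\quad\int\alpha=\frac{P}{k!\,(w_1w_2w_3)^k}.
\end{equation}
In particular these integrals commute with specialising the weights, as long as no $w_a$ becomes zero. Put
\[
\Phi=\prod_{i=1}^k\varphi(z_i),\qquad Z_k(w)=\int\Phi\cap[GH_k],
\]
where the $z_i$ are the Chern roots of $\OO^{[k]}$.

\begin{proposition}\label{reduction}
The coefficients of $G=w_1w_2w_3\log\sum_{k\ge0}Z_k(w)q^k$ are power series, symmetric in $w$ and in $\theta$. For a bundle $F$ on $X\times Y$,
\[
\sum_{k\ge0}q^k\int_{GX^{[k]}}\psi(F^{[k]})=\exp\int_XG
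\]
in $H^*(Y)[[q]]$, where the $w_a$ are replaced by the Chern roots of $T_X$.
\end{proposition}

\begin{proof}
Let $\cX\to Y$ be any smooth quasi-projective family of threefolds over a smooth base, and let $F$ be a bundle on $\cX$. All products below are over $Y$. For $S=\{1,\dots,k\}$, let $N_S$ be the closure of the space of distinct points $(x_i)_{i\in S}$ in
\[
\cX^S\times\prod_{\emptyset\ne I\subset S}\Hilb^{|I|}(\cX/Y).
\]
It is proper and birational over $\cX^S$, and has degree $k!$ over the main component. A point of $N_S$ gives subschemes $\xi_I$ with cycles $\sum_{i\in I}x_i$, such that $\xi_J\subset\xi_I$ for $J\subset I$. Let $F_I$ be the bundle with fibre $H^0(F|_{\xi_I})$, let $F_\emptyset=0$, and set
\[
u_I=\prod_{J\subset I}\psi(F_J)^{(-1)^{|I\setminus J|}},\qquad\text{so that}\qquad\psi(F_S)=\prod_{I\subset S}u_I.
\]

The restriction maps make $(F_J)_{J\subset I}$ a commutative cube. Its total complex is exact wherever the $x_i$, $i\in I$, are not all equal. Indeed, the fibre of the cube splits according to the points $x$ of the support. For each $x$ there is an $i\in I$ with $x_i\ne x$, and the maps in direction $i$ are isomorphisms on the summand at $x$. The local Chern character \cite{Iv} therefore gives $u_I=1+v_I$ for $|I|\ge2$, where $v_I$ has a canonical lift to cohomology with supports in the locus where these $x_i$ coincide.

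Expand $\prod_{|I|\ge2}(1+v_I)$. Each term is a collection of subsets of $S$, and we group the terms by the partition of $S$ into connected pieces which they generate. This gives
\begin{equation}\label{sieve}
\psi(F_S)=\sum_{S=S_1\sqcup\dots\sqcup S_l}\kappa_{S_1}\cdots\kappa_{S_l},
\end{equation}
a sum over set partitions. Here $\kappa_S$ is $\prod_iu_{\{i\}}$ times the sum of the connected terms, so it is a class with supports over the small diagonal $\cX\subset\cX^S$. Let $g_k\in H^*(\cX)$ be the push-forward of $\kappa_S\cap[N_S]$ to this diagonal.

The maps $N_S\to\prod_aN_{S_a}$ are proper and birational. For $\cX=X\times Y$, equation \eqref{sieve} thus shows that the left hand side of the proposition is $\exp\int_X\sum_kg_kq^k/k!$.

It remains to identify $g_k$. Near the small diagonal, the projection $x_1\colon N_S\to\cX$ is locally a product in the classical topology, as one sees by choosing fibre coordinates and translating. The class $g_k$ is the fibre integral of $\kappa_S$ for this projection, so it commutes with base change in $Y$. In particular, if $\cX$ is a rank three vector bundle $E$ and $F$ comes from $Y$, then $g_k$ is a characteristic class $g_k(E,F)$.

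In general, consider the first projection $\cX\times_Y\cX\to\cX$, with $F$ pulled back from the second factor. Deformation to the normal cone of the diagonal gives a smooth family over $\cX\times\CC$ with a section. Pull $g_k$ back along this section and compare its values at $1$ and $0$. The result is $g_k=g_k(T_{\cX/Y},F)$.

Finally apply \eqref{sieve} to finite dimensional approximations of the Borel construction of $\CC^3$. The small diagonal in $(\CC^3)^m$ has class $(w_1w_2w_3)^{m-1}$, so \eqref{integral} gives
\[
k!\,Z_k(w)=\sum_{S=S_1\sqcup\dots\sqcup S_l}\ \prod_{a=1}^l\frac{g_{|S_a|}(w,\theta)}{w_1w_2w_3}.
\]
Hence $G=\sum_kg_kq^k/k!$.
\end{proof}

\section{The matrix model}\label{sec:model}

Let $M_n$ be the quotient by $\GL_n$ of the set of $(A_1,A_2,A_3,v)\in\End(\CC^n)^3\times\CC^n$ such that $v$ generates $\CC^n$ under the $A_a$. This is the non-commutative Hilbert scheme. It is smooth and quasi-projective of dimension $2n^2+n$, and has a tautological bundle $V$ of rank $n$. The commuting triples form $H_n$, and $V|_{H_n}=\OO^{[n]}$. The partial derivatives of
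\[
W=\tr A_3[A_1,A_2]
\]
are the entries of the three commutators, so $H_n$ is the critical locus of $W$.

Let $T=(\CC^*)^2$ act on $\CC^3$ with weights $w=(t_1,t_2,s)$, and write $\CC_u$ for the character of weight $u$. Then $T$ acts on $M_n$, and $v$ and $A_a$ are invariant sections of $V$ and $\End V\otimes\CC_{w_a}$. Since $t_1+t_2+s=0$, the function $W$ is $T$-invariant. We now construct two smooth varieties over $M_n$ on which $W$ vanishes.

\subsection{Triangular triples}

Let $\Fl_n$ parametrise points of $M_n$ together with a chain of quotient modules $V=V_n\to V_{n-1}\to\dots\to V_0=0$, where $\dim V_i=i$. The forgetful map $\pi\colon\Fl_n\to M_n$ is projective. Since the $A_a$ are simultaneously triangular, $W\circ\pi=0$. Put $z_i=c_1(\ker(V_i\to V_{i-1}))$.

\begin{lemma}\label{flags}
The scheme $\Fl_n$ is smooth and irreducible of dimension $n^2+2n$, with complete fixed locus. For every polynomial $P$,
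\[
\int P(z_1,\dots,z_n)\cap[\Fl_n]=n!\,\langle P\rangle_n,\qquad\text{and}\qquad\pi_*[\Fl_n]=n!\,\Delta_n(V)\cap[M_n].
\]
\end{lemma}

\begin{proof}
Map $\Fl_n$ to $\Fl_{n-1}\times\CC^3$ by recording the chain below $V_n$ and the eigenvalues $\lambda_a$ of the $A_a$ on $\ker(V_n\to V_{n-1})$. Write $V_{n-1}=\CC\langle x_1,x_2,x_3\rangle/J$ for a left ideal $J$. The fibre consists of the one-dimensional quotients of $J/\sum_a(x_a-\lambda_a)J$.

Every element of the free algebra is uniquely of the form $c+\sum_a(x_a-\lambda_a)f_a$ with $c$ constant. It lies in $J$ if and only if $cv+\sum_a(A_a-\lambda_a)f_av=0$. It lies in $\sum_a(x_a-\lambda_a)J$ if and only if $c=0$ and all $f_av=0$. So the quotient above is the fibre of
\[
K=\ker\Big(\OO\oplus\bigoplus_{a=1}^3V_{n-1}\otimes\CC_{-w_a}\xrightarrow{\ (v,\ A_a-\lambda_a)\ }V_{n-1}\Big).
\]
The map is onto because $v$ is cyclic, so $K$ is a bundle of rank $2n-1$. The argument works over any base, and identifies $\Fl_n$ with the projective bundle of line quotients of $K$, with $z_n=c_1(\OO(1))$.

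Thus $\Fl_n$ is a tower of projective bundles over $(\CC^3)^n$, which proves the first sentence. Push-forward along the last step is the residue in $z_n$ after division by
\[
c_{\mathrm{top}}(K^*\otimes\OO(1))=z_n\prod_{i<n}\zeta(z_n-z_i).
\]
Each copy of $\CC^3$ contributes $1/sp$. This gives the integration formula.

Next, $\Fl_n$ is the zero scheme, in the flag bundle of $V$ over $M_n$, of the three vector fields induced by the $A_a$. They form a section of $\bigoplus_aT_{\mathrm{rel}}\otimes\CC_{w_a}$. The zero scheme is smooth of the expected dimension $2n^2+n-2\binom n2$, so its class is the Euler class of this bundle. The Gysin formula for flag bundles gives $n!\Delta_n$.
\end{proof}

\subsection{Doubled triples}

Let $D_k$ parametrise points of $M_{2k}$ together with a $k$-dimensional subspace $U\subset V$ which contains $v$ and is preserved by
\begin{equation}\label{five}
A_1,\quad A_2,\quad A_3^2,\quad[A_1,A_3],\quad[A_2,A_3].
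\end{equation}
The forgetful map $\delta\colon D_k\to M_{2k}$ is projective.

\begin{lemma}\label{double}
The scheme $D_k$ is smooth and irreducible of dimension $4k^2+k$, and $W\circ\delta=0$. As a reduced scheme $\delta^{-1}(H_{2k})$ is $H_k$, with $U=\OO^{[k]}$ and with $T$ acting through the weights $(t_1,t_2,2s)$. If $z_1,\dots,z_{2k}$ are the Chern roots of $V$, then
\begin{equation}\label{pushdouble}
\delta_*(\Phi(U)\cap[D_k])=\sum_{|I|=k}\ \prod_{i\in I}\varphi(z_i)\prod_{j\notin I}z_j\prod_{i\in I,\,j\notin I}\eta(z_j-z_i).
\end{equation}
\end{lemma}

\begin{proof}
On $D_k$ the subsheaf $U+A_3U$ contains $v$ and is preserved by all $A_a$. It is therefore $V$, and comparing ranks gives $V=U\oplus A_3U$. In this splitting
\[
A_a=\begin{pmatrix}B_a&C_a\\0&B_a\end{pmatrix}\quad(a=1,2),\qquad A_3=\begin{pmatrix}0&B_3\\1&0\end{pmatrix},
\]
where $B_1,B_2,B_3,C_1,C_2$ are the restrictions to $U$ of the operators \eqref{five}. Conversely, any five matrices and a vector $v\in U$ give a point of $D_k$, provided that $v$ is cyclic for the $A_a$. So $D_k$ is the quotient of an open subset of $\End(\CC^k)^5\times\CC^k$ by a free action of $\GL_k$.

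Direct multiplication gives
\[
W=\tr\big([B_1,C_2]+[C_1,B_2]\big)=0,\qquad
[A_a,A_3]=\begin{pmatrix}C_a&[B_a,B_3]\\0&-C_a\end{pmatrix}.
\]
The $A_a$ commute exactly when $C_1=C_2=0$ and the $B_a$ commute. In that case $v$ is cyclic for the $A_a$ exactly when it generates $U$ under the $B_a$. This identifies $\delta^{-1}(H_{2k})$.

The operators \eqref{five} have weights $t_1,t_2,2s,-t_2,-t_1$. Hence $D_k$ is the zero scheme in the Grassmann bundle of a section of
\[
V/U\ \oplus\ \Hom(U,V/U)\otimes(\CC_{t_1}\oplus\CC_{t_2}\oplus\CC_{2s}\oplus\CC_{-t_2}\oplus\CC_{-t_1}).
\]
It has the expected dimension $(8k^2+2k)+k^2-(k+5k^2)$. Formula \eqref{pushdouble} is the Gysin formula applied to $\Phi(U)$ times the Euler class of this bundle.
\end{proof}

\section{The support theorem}\label{sec:support}

The intersections we are going to take have many excess components made of non-commuting triples. The following lemma disposes of all of them at once.

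\begin{lemma}\label{excess}
Let $W$ be an invariant function on a smooth $T$-variety $M$. Let $P\to M$ and $P'\to M$ be equivariant morphisms from smooth varieties on which $W$ pulls back to zero. Then the refined intersection product $P\cdot P'\in\CH^T_*(P\times_MP')$ is the push-forward of a class on the part of $P\times_MP'$ lying over the critical locus of $W$.
\end{lemma}

\begin{proof}
By the excision sequence we may remove the critical locus, and must then show that the product is zero. Now $L=\{W=0\}$ is a smooth divisor, both morphisms factor through it, and $P\times_MP'=P\times_LP'$. The diagonal of $L$ is the restriction to $L\times L$ of the diagonal of $M$, with excess bundle $N_{L/M}$. The excess intersection formula \cite[Theorem 6.3]{F} gives
\[
P\cdot_MP'=c_1^T(N_{L/M})\cap(P\cdot_LP').
\]
Since $W$ is invariant, $dW$ trivialises $N_{L/M}$ equivariantly.
\end{proof}

Let $H_k^{\mathrm{ns}}$ be the union of the components of $H_k$ other than $GH_k$.

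\begin{theorem}[\textbf{The Support Theorem}]\label{support}
For every $k$ there are classes $\alpha_k,\alpha'_k\in\CH^T_{3k}(H_k^{\mathrm{ns}})$, for the weights $(t_1,t_2,s)$ and $(t_1,t_2,2s)$ respectively, such that for all $\varphi$
\[
R_k=Z_k(t_1,t_2,s)+\int\Phi\cap\alpha_k,\qquad
R'_k=Z_k(t_1,t_2,2s)+\int\Phi\cap\alpha'_k.
\]
\end{theorem}

\begin{proof}
Consider the refined products
\[
\frac1{(k!)^2}\,\Fl_k\cdot\Fl_k\ \text{ over }M_k,\qquad\frac1{(2k)!}\,\Fl_{2k}\cdot D_k\ \text{ over }M_{2k}.
\]
Their dimensions are
\[
2(k^2+2k)-(2k^2+k)=3k,\qquad(4k^2+4k)+(4k^2+k)-(8k^2+2k)=3k.
\]
By Lemma \ref{excess} they lift to classes over $H_k$ and $H_{2k}$. Choose lifts, and push them forward to $H_k\subset M_k$ and to $H_k=\delta^{-1}(H_{2k})\subset D_k$ respectively. Call the results $\omega$ and $\omega'$.

Both fibre products are proper over their first factor, so they have complete fixed loci, and we may compute integrals by projecting to that factor. Refined products commute with proper push-forward \cite[Theorem 6.2]{F}. Lemmas \ref{flags} and \ref{double} then give
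\begin{align*}
\int\Phi\cap\omega&=\frac1{k!}\int\Delta_k\Phi\cap[\Fl_k]=R_k,\\
\int\Phi\cap\omega'&=\frac1{(2k)!}\int\pi^*\delta_*(\Phi(U)\cap[D_k])\cap[\Fl_{2k}]=R'_k.
\end{align*}
For the same reason, the images of $\omega$ in $M_k$ and of $\omega'$ in $D_k$ are
\begin{equation}\label{images}
\Delta_k(V)^2\cap[M_k]\qquad\text{and}\qquad\Delta_{2k}(V)\cap[D_k].
\end{equation}

Since $H_k=GH_k\cup H_k^{\mathrm{ns}}$ and $GH_k$ is irreducible of dimension $3k$, we can write
\[
\omega=\mu[GH_k]+\alpha_k,\qquad\omega'=\mu'[GH_k]+\alpha'_k
\]
with rational $\mu,\mu'$ and with $\alpha_k,\alpha_k'$ supported on $H_k^{\mathrm{ns}}$. It remains to show that $\mu=\mu'=1$.

Restrict to the subtorus on which $s=0$ and $t_1=-t_2=t$. Let $\xi\in H_k$ consist of $k$ distinct points of the third axis. It is fixed by the subtorus, it is a smooth point of $GH_k$, and it is not in $H_k^{\mathrm{ns}}$. Hence the classes \eqref{images} restrict at $\xi$ to $\mu$ and $\mu'$ times the Euler class of the normal space of $GH_k$ in $M_k$ and $D_k$.

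All weights of $V$ at $\xi$ are zero, and $\zeta(z)=z^2-t^2$. So the two restrictions are
\[
(-t^2)^{k^2-k}\qquad\text{and}\qquad(-t^2)^{2k^2-k}.
\]
The weights $t,-t,0$ occur in the tangent space at $\xi$ with multiplicities $k,k,k$ for $GH_k$. The multiplicities are $k^2,k^2,k$ for $M_k$, and $2k^2,2k^2,k$ for $D_k$. The normal Euler classes are therefore the same two powers of $-t^2$, and $\mu=\mu'=1$.
\end{proof}

For $k<k_0$ we have $\dim H_k^{\mathrm{ns}}<3k$, so $\alpha_k=\alpha'_k=0$.

\section{Arbitrarily many points and the proof of the main theorem}\label{sec:rankfour}

For large $k$ the scheme $H_k^{\mathrm{ns}}$ has dimension far above $3k$, and we have no description of $\alpha_k$ or $\alpha_k'$. We show that Chern classes in rank four do not see them. The zero scheme of four equations may contain non-smoothable subschemes, but when it is finite it is itself smoothable, and this is enough for a dimension count.

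\subsection{Ideals with four generators}

Let $(\OO,\mm)$ be the local ring of $\CC^3$ at the origin. The first lemma is a standard consequence of linkage \cite{PS}.

\begin{lemma}\label{smoothable}
An ideal $I\subset\OO$ of finite colength with at most four generators is smoothable.
\end{lemma}

\begin{proof}
Choose polynomial generators $f_1,\dots,f_4$ such that $f_1,f_2,f_3$ is a regular sequence, and put $\mathfrak a=(f_1,f_2,f_3)$. Complete intersections are smoothable, so assume $I\ne\mathfrak a$. Let $J=\mathfrak a:I$. Then $I=\mathfrak a:J$, and the canonical module $I/\mathfrak a$ of $\OO/J$ is cyclic. So $\OO/J$ is Gorenstein. Gorenstein ideals of codimension three are Pfaffian \cite{BE}, and those of finite colength are smoothable \cite{Kp}.

Let $\mathcal J\subset\CC[[\tau]][x_1,x_2,x_3]$ define a smoothing of $J$, and lift $f_1,f_2,f_3$ to $\mathcal J$. For large $d$, the lifts of degree at most $d$ are Zariski dense among the triples of such degree in $\mathcal J[\tau^{-1}]$. By Bertini's theorem we may assume that they cut out a reduced scheme over $\CC((\tau))$.

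The part $\Gamma$ of their zero scheme which specialises to the origin is finite, flat and Gorenstein over $\CC[[\tau]]$, with reduced generic fibre. The annihilator of $\mathcal J\OO_\Gamma$ is its orthogonal complement for the perfect pairing on $\OO_\Gamma$. It is therefore a direct summand over $\CC[[\tau]]$ and commutes with setting $\tau=0$. It defines a smoothing of $\mathfrak a:J=I$.
\end{proof}

\begin{lemma}\label{codim}
The condition $\operatorname{length}\OO/(f_1,\dots,f_4)\ge m$ depends only on $f$ modulo $\mm^m$ and defines a closed subset of $(\OO/\mm^m)^4$. Its codimension is $4$ for $m=1$ and at least $m+4$ for $m\ge2$.
\end{lemma}

\begin{proof}
If $(f)+\mm^m$ has colength less than $m$, then two consecutive ideals $(f)+\mm^i$, $0\le i\le m$, agree, and $\mm^{m-1}\subset(f)$ by Nakayama's lemma. This proves the first assertion. The case $m=1$ is clear.

Let $m\ge2$ and let $C$ be an irreducible component of the closed set. Some tuple with jet in $C$ has finite colength: take polynomial representatives of degree less than $m$ and add $x_a^m$ to $f_a$ for $a=1,2,3$. Let $N\ge m$ be the least colength of such a tuple. The preimage of $C$ in $(\OO/\mm^{N+1})^4$ is irreducible of the same codimension, and on a dense open subset of it the colength is $N$.

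By Lemma \ref{smoothable}, the ideals generated by these tuples are points of $GH_N$ supported at the origin. Such points form a set of dimension at most $3N-4$, because their translates lie in a proper closed subset of $GH_N$. For a fixed ideal, the tuples with entries in it have codimension $4N$. So $C$ has codimension at least $4N-(3N-4)\ge m+4$.
\end{proof}

\begin{proposition}\label{vanishing}
Let $T$ act on $\CC^3$ with nonzero weights, and let $\partial H_k\subset H_k$ be the locus of non-reduced subschemes. For every $\alpha\in\CH_{3k}^T(\partial H_k)$,
\[
\int\prod_{i=1}^k\prod_{j=1}^4(z_i+\theta_j)\cap\alpha=0
\]
identically in $\theta_1,\dots,\theta_4$.
\end{proposition}

\begin{proof}
Enlarge the torus by a factor $(\CC^*)^4$ with weights $\theta_j$, and let $F=\bigoplus_j\CC_{\theta_j}$. Let $E$ be the space of polynomial maps $\CC^3\to F$ of degree at most $d$. Take $d$ so large that $E$ surjects onto the $k$-jets at any $k$ distinct points. Then evaluation is an equivariant surjection $E\to F^{[k]}$ over $\partial H_k$. Its kernel is a vector bundle $\mathcal K\subset\partial H_k\times E$.

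The pull-back of $\alpha$ to $\mathcal K$ has dimension $\dim E-k$. Its push-forward to $\Sym^k\CC^3\times E$ is the pull-back of $\rho_*(c_{4k}(F^{[k]})\cap\alpha)$. By homotopy invariance and \eqref{integral}, it suffices to show that the image of $\mathcal K$ in $\Sym^k\CC^3\times E$ has dimension less than $\dim E-k$.

This image consists of pairs $(\sum_{i=1}^lm_ix_i,f)$ in which the $x_i$ are distinct, $\sum m_i=k$, some $m_i\ge2$, and $(f)$ has colength at least $m_i$ at $x_i$. By Lemma \ref{codim}, the pairs with given $m_1,\dots,m_l$ form a set of dimension at most
\[
3l+\dim E-\sum_{i=1}^l(m_i+3)-1=\dim E-k-1.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\le k$. In case (i) the classes $\alpha_m,\alpha'_m$ vanish. In case (ii) their contributions vanish by Proposition \ref{vanishing}, after replacing $\theta_j$ by $1+\theta_j$, because $H_m^{\mathrm{ns}}\subset\partial H_m$. In both cases Theorem \ref{support} gives
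\[
\cR\equiv G|_{w=(t_1,t_2,s)},\qquad\cR'\equiv G|_{w=(t_1,t_2,2s)}\pmod{q^{k+1}}.
\]
We work modulo $q^{k+1}$ from now on. By Proposition \ref{reduction}, $G$ is a power series in the Chern classes of $F$ and the elementary symmetric functions $c_1,c_2,c_3$ of $w$. On the two planes of weights,
\[
(c_1,c_2,c_3)=(0,\ p-s^2,\ sp)\qquad\text{and}\qquad(c_1,c_2,c_3)=(s,\ p-2s^2,\ 2sp).
\]
So $\cR$ and $\cR'$ are power series in $s,p$, and $\cR_{sp}$ is the coefficient of the monomial $c_3$ in $G$.

The second substitution parametrises the hypersurface $c_3=2c_1c_2+4c_1^3$, with inverse $s=c_1$, $p=c_2+2c_1^2$. Therefore
\[
G=\cR'\big|_{s=c_1,\ p=c_2+2c_1^2}+(c_3-2c_1c_2-4c_1^3)\,G_1
\]
for a power series $G_1$, and $G_1|_{w=0}=\cR_{sp}$. Polynomials of degree greater than three in the Chern roots of $T_X$ vanish, so only $G_1|_{w=0}$ contributes. Proposition \ref{reduction} completes the proof.
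\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The bundle $F^{[k]}$ has rank $4k$ and is generated by $H^0(F)$. So $c_{3k}(F^{[k]})\cap[GX^{[k]}]$ is represented by the locus where $k+1$ general sections are dependent. By Kleiman's transversality theorem, this is a reduced finite set of reduced subschemes, each killed by a unique member of $\PP^k$. Sections with $k+1$ distinct zeros have codimension at least $4(k+1)-3(k+1)=k+1$, so a general $\PP^k$ contains none. Each section is therefore counted once.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}
Take $\varphi(z)=\prod_{j=1}^4(z+\theta_j)$. With the values of $\Delta_2$ and $\Delta_3$ from the introduction, the part of $\cR$ independent of $t_1,t_2$ begins
\[
c_4(F)\Big(q-c_1(F)\frac{q^2}{2!}+2\big(c_1(F)^2+c_2(F)\big)\frac{q^3}{3!}+\cdots\Big).
\]
This agrees with the classical double and triple point formulas in codimension one \cite{Kl}.
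\end{remark}

\begin{remark}
Case (i) also computes the curvilinear integrals of \cite{B1} on threefolds for up to eleven points, without the $Q_j$. Its proof applies unchanged to a product of multiplicative classes of several tautological bundles, with $\varphi$ the corresponding product. So it is enough to show that the closure $\overline{CX}^{[k]}$ of the punctual curvilinear locus satisfies
\[
[\overline{CX}^{[k]}]=(-1)^{k-1}k\;c_{k-1}(\OO^{[k]})\cap[GX^{[k]}]\qquad(k\le11).
\]
On surfaces this identity is due to Lehn \cite{Le}.

Take $F=\OO$ and $\psi=1+x$ in \eqref{sieve}. By M\"obius inversion, $\kappa_S-c(F_S)$ is a combination of products $c(F_{S_1})\cdots c(F_{S_l})$ with $l\ge2$. Each $F_{S_a}$ has a nowhere vanishing section, so these products have degree at most $k-2$. Hence $c_{k-1}(F_S)$ is the degree $k-1$ part of $\kappa_S$, and is supported on the punctual locus.

For $k\le11$ that locus is irreducible \cite{JK}, so it is $\overline{CX}^{[k]}$, of dimension $2k+1$. Thus $c_{k-1}(\OO^{[k]})\cap[GX^{[k]}]$ is a multiple of its class. The multiple is determined locally, and can be computed equivariantly on $\CC^3$ at the ideal $(x_1^k,x_2,x_3)$. There $c_{k-1}(\OO^{[k]})=(k-1)!(-w_1)^{k-1}$, while the punctual locus has normal weights $2w_1,\dots,kw_1$. The multiple is $(-1)^{k-1}/k$.
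\end{remark}

\end{document}
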